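\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\field}{\Bbbk}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Barc}{\mathrm{Bar}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Pos}{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hdim}{hdim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The homotopy type of the fiber of persistent homology\\ for simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leygonie and Tillmann showed that the fibers of the persistence map on the filters of a finite simplicial complex $K$ are polyhedral complexes, and they bounded their dimension. We study the homotopy types of these polyhedra. For every $K$ and every barcode we identify the fiber, up to homotopy, with a finite poset of flags of subcomplexes. This gives a sharper bound for the homotopy dimension, and the new bound is attained. When $K$ is a graph, the homotopy dimension is at most the number of bars of degree $0$, whatever the size of $K$, and all components of the fiber are aspherical. Beyond graphs anything can happen. Every connected finite complex is homotopy equivalent to a component of a fiber on a $2$-dimensional complex, and every finite complex is homotopy equivalent to a whole fiber over one fixed barcode with three bars. For lower star filters, every compact polyhedron is a fiber up to PL homeomorphism.
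\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Persistent homology replaces a filtered simplicial complex by a barcode, and much is discarded along the way. The filters that share a barcode form a fiber of the persistence map, so the size and shape of the fibers measure this loss. The basic structure theorem is due to Leygonie and Tillmann~\cite{LT}: over each stratum of barcodes the persistence map is a trivial bundle, whose fiber is a polyhedral complex of explicitly bounded dimension.

Their theorem does not say which polyhedra occur, and its bound grows with the number of simplices. Homotopy types of fibers have since been computed for particular complexes and particular barcodes. In this paper we give a homotopy model that is valid for all of them. We use it both to restrict the topology of the fiber and to prescribe it.

\subsection*{Content and results}

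Let $K$ be a finite simplicial complex of dimension $d$, let $\field$ be any field, and let $\PH$ send a filter $f:K\to[0,1]$ to its total barcode over $\field$. Let $D$ be a barcode in the image of $\PH$, with $n$ distinct finite endpoints. The flags of subcomplexes $A_1\subseteq\dots\subseteq A_n=K$ with barcode $D$ form a poset $\Pos(D)$, ordered by levelwise inclusions that are homology isomorphisms. Our starting point is a homotopy equivalence (Theorem~\ref{thm:model})
\[
\PH^{-1}(D)\simeq|\Pos(D)|,
\]
under which the monodromy maps of~\cite{LT} simply select levels of a flag (Proposition~\ref{prop:monodromy}). For a family of barcodes it follows at once that the fiber has the homology of a configuration space of $K$ (Proposition~\ref{prop:conf}).

Next we sharpen the dimension bound. Let $b(D)$ be the number of bars of degree $0$. Let $\delta_p$ be the rank of the boundary map $\partial_{p+1}$ of $K$ minus the number of bounded bars of degree $p$. In this notation the bound of~\cite{LT} reads
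\[
\dim\PH^{-1}(D)\le\frac{\sharp K-\sharp D}{2}=\delta_0+\delta_1+\dots+\delta_{d-1},
\]
where $\sharp K$ counts simplices and $\sharp D$ counts finite endpoints with multiplicity. Write $\hdim$ for the least dimension of a homotopy equivalent finite complex. We prove (Theorem~\ref{thm:bound})
\[
\hdim\PH^{-1}(D)\le\min\{\delta_0,\,b(D)\}+\delta_1+\dots+\delta_{d-1}.
\]
Equality occurs for all values of $b(D),\delta_1,\dots,\delta_{d-1}$, with $\delta_0$ arbitrarily large (Proposition~\ref{prop:sharp}). For graphs we get $\hdim\PH^{-1}(D)\le b(D)$, a bound that does not involve $K$ at all. Moreover, a fiber on a graph is homotopy equivalent to a non-positively curved cube complex. Its components are therefore aspherical, and their fundamental groups embed in right-angled Artin groups (Theorem~\ref{thm:graph}).

We then prove a converse to the structure theorem. Every finite complex is homotopy equivalent to a fiber over one fixed barcode with three bars. Every connected finite complex is homotopy equivalent to a component of a fiber on a complex of dimension $2$, and by the result on graphs this dimension cannot be lowered (Theorem~\ref{thm:universal}). For lower star filters the converse is exact: the non-empty fibers are, up to PL homeomorphism, all the non-empty compact polyhedra (Theorem~\ref{thm:lower}). We do not know whether the converse holds up to homeomorphism for unrestricted filters, nor whether ``component'' can be replaced by ``fiber'' in dimension~$2$.

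Appendix~\ref{app} illustrates the results on the boundary of the tetrahedron. It also answers negatively the question in~\cite[Remark~2.8]{LT} of whether fibers on manifolds are pure.

\subsection*{Related work}

Cyranka, Mischaikow and Weibel~\cite{CMW} and Mischaikow and Weibel~\cite{MW} used posets of strings to compute lower star fibers on intervals, circles and star-shaped trees. Beers and Leygonie~\cite{BL} described the fibers of continuous functions on a tree through configurations of minima. Our markings in section~\ref{sec:slices} are a discrete relative of that idea. Harrington, Tillmann and Torras-P\'erez~\cite{HTT} extended the structure theorem and the dimension bound to several parameters. In one parameter their bound is that of~\cite{LT}.

From computer experiments, Leygonie and Henselman-Petrusek~\cite{LHP} conjectured that fibers on graphs have no homology above degree $1$. Pineda Montoya, Gallego Gonz\'alez, Porras Barrera and R\'ua Mu\~noz~\cite{PGPR} recently disproved this by realising the $r$-torus with $r$ bars of degree $0$. Our bound shows that $r$ bars are needed, and our extremal examples extend theirs. They also describe filters with two critical values by an order complex, which is a precursor of our model.

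Conjecture~1 of~\cite{LHP} says that the fiber over a certain barcode $D_K$ has the Betti numbers of $K$. It is proved for graphs in~\cite{PGPR}, where it is also reported that a manuscript of Jin proposes a proof over $\mathbb F_2$. We have not seen that manuscript. The conjecture, over any field, is the simplest case of Proposition~\ref{prop:conf}, and we claim no priority for that case.

Several tools come from elsewhere. Flags with levelwise equivalences are modelled on Waldhausen's $S_\bullet$-construction~\cite{Wal}. Cube complexes of commuting moves go back to Abrams~\cite{Abr} and to Ghrist and Peterson~\cite{GP}, and the map to a Salvetti complex follows Crisp and Wiest~\cite{CW}. The encoding of a homotopy type by constraints in section~\ref{sec:universal} is in the spirit of the universality of $3$-SAT solution spaces~\cite{SW}.

\section{A finite model for the fiber}

In section~\ref{sec:background} we fix notation and state the results we borrow. The poset of flags is introduced in section~\ref{sec:flags}, where we show that it models the fiber. A first computation follows in section~\ref{sec:conf}.

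\subsection{Filters, barcodes and posets}\label{sec:background}

We regard a simplicial complex as the poset of its non-empty simplices. Homology has coefficients in $\field$, and \emph{acyclic} means having the homology of a point. An inclusion of complexes is an \emph{equivalence} if it induces an isomorphism in homology. If two of the inclusions among $A\subseteq B\subseteq C$ are equivalences, so is the third.

A \emph{filter} is an order-preserving map $f:K\to I=[0,1]$. Its \emph{barcode} $\PH(f)$ records the interval decompositions of the homology of the subcomplexes $K_t(f)=\{\sigma\mid f(\sigma)\le t\}$ in all degrees. Let $\Barc_K$ be the image of $\PH$. If $K_t(f)\subseteq K_t(g)$ is an equivalence for all $t$, then $\PH(f)=\PH(g)$. A value of $f$ is \emph{free} if it differs from $0$, from $1$ and from the endpoints of $\PH(f)$. We need two results of~\cite{LT}.
\begin{itemize}
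\item \emph{Equivariance}~\cite[Lemma~1.5]{LT}. If $\phi:I\to I$ is continuous, non-decreasing and fixes $0$ and $1$, then $\PH(\phi\circ f)=\phi.\PH(f)$. Here $\phi$ acts on the endpoints, and bars of length zero are dropped.
\item \emph{Polyhedral structure}~\cite[Theorem~2.2 and Proposition~2.5]{LT}. The fiber $\PH^{-1}(D)\subseteq\R^K$ is a finite polyhedral complex of dimension at most $(\sharp K-\sharp D)/2$. The open polyhedron containing $f$ is obtained by varying the free values of $f$, keeping their order among themselves and relative to the endpoints.
\end{itemize}

Topological terms applied to a finite poset $\Pos$ refer to its order complex $|\Pos|$. Pointwise comparable order-preserving maps are homotopic. We use Quillen's \emph{fiber lemma}~\cite[\S1 and \S7]{Qui}: a map of posets $\mathcal Q\to\Pos$ is a homotopy equivalence if the preimages of all the sets $\Pos_{\le B}$ are contractible, or if those of all the sets $\Pos_{\ge B}$ are. If these preimages are acyclic, the map is a homology isomorphism.

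We also view $\Pos$ as a finite space whose open sets are the down-sets. By McCord~\cite[Theorems~2 and~6]{McC}, this space is weakly equivalent to $|\Pos|$, and a continuous map to it is a weak equivalence if the preimages of all the $\Pos_{\le B}$ are contractible. Pointwise comparable continuous maps to this space are homotopic.

\subsection{The poset of flags}\label{sec:flags}

Fix $D\in\Barc_K$. A \emph{grid} for $D$ is a set $T=\{t_1<\dots<t_n\}\subseteq I$ containing the finite endpoints of $D$. For $f\in\PH^{-1}(D)$, the complex $K_t(f)$ is empty when $t<t_1$, and
\begin{equation}\label{eq:levels}
K_{t_i}(f)\subseteq K_t(f)\ \ (t_i\le t<t_{i+1})\qquad\text{and}\qquad K_t(f)\subseteq K\ \ (t\ge t_n)\qquad\text{are equivalences.}
\end{equation}
It will be useful to prescribe the filter on some simplices. Given a subset $E\subseteq K$ and a map $h:E\to T$, let
\[
F:=\{f\in\PH^{-1}(D)\mid f_{|E}=h\}.
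\]
This is a compact polyhedron, being the intersection of the fiber with an affine subspace.

\begin{definition}
A \emph{flag} is a sequence of subcomplexes $A=(A_1\subseteq\dots\subseteq A_n=K)$. It defines the filter $f_A(\sigma):=\min\{t_i\mid\sigma\in A_i\}$. The \emph{poset of flags} $\Pos$ of $F$ consists of the flags with $f_A\in F$, where $A\le B$ if $A_i\subseteq B_i$ is an equivalence for every $i$. We write $\Pos(D)$ when $E=\emptyset$ and $T$ is the set of finite endpoints of $D$.
\end{definition}

We set $A_0=\emptyset$, and call a component of $A_i$ \emph{new} if it is disjoint from $A_{i-1}$. The number of new components of $A_i$ is the number of bars of degree $0$ born at $t_i$.

\begin{theorem}\label{thm:model}
The map
\[
\mu:F\longrightarrow\Pos,\qquad \mu(f):=\big(K_{t_1}(f),\dots,K_{t_{n-1}}(f),K\big),
\]
is a weak homotopy equivalence. Hence $F\simeq|\Pos|$, and in particular $\PH^{-1}(D)\simeq|\Pos(D)|$.
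\end{theorem}

\begin{proof}
By~\eqref{eq:levels}, the sublevel sets of both $f$ and $f_{\mu(f)}$ include into those of $\min(f,t_n)$ by equivalences. The two filters also agree on $E$, so $\mu(f)\in\Pos$.

Given $f\in F$, choose $\epsilon>0$ such that, for all $i<n$, we have $t_i+\epsilon<t_{i+1}$ and $f$ takes no value in $(t_i,t_i+2\epsilon]$. If $g\in F$ and $\|g-f\|_\infty<\epsilon$, then $K_{t_i+\epsilon}(g)=K_{t_i}(f)$. So $\mu(g)\le\mu(f)$ by~\eqref{eq:levels}, and $\mu$ is continuous.

It remains to contract $U:=\mu^{-1}(\Pos_{\le B})$ for each $B\in\Pos$. For $f\in U$ and $i<n$ let
\[
s_i(f):=\min\big(\{t_{i+1}\}\cup\{f(\sigma)\mid\sigma\notin B_i\}\big).
\]
This is continuous in $f$, and $s_i(f)>t_i$ because $K_{t_i}(f)\subseteq B_i$. Let $\phi_f:I\to I$ be the identity outside $[t_1,t_n]$, stretch each $[t_i,s_i(f)]$ affinely onto $[t_i,t_{i+1}]$, and send $[s_i(f),t_{i+1}]$ to $t_{i+1}$. It depends continuously on $f$. For $u\in[0,1]$ the map $\phi=(1-u)\,\mathrm{id}+u\phi_f$ is non-decreasing, fixes $T$, and satisfies $\phi\ge\mathrm{id}$. By equivariance $\phi\circ f\in F$, and $\mu(\phi\circ f)=\mu(f)$. Thus the identity of $U$ is homotopic to $f\mapsto g:=\phi_f\circ f$.

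If $\sigma\notin B_i$ then $g(\sigma)\ge t_{i+1}$. Therefore $K_t(g)\subseteq K_t(f_B)$ for all $t$. These inclusions are equivalences, by~\eqref{eq:levels} and since $\mu(g)\le B$. Now put
\[
g_u:=\min\big(g,\max(f_B,u)\big),\qquad u\in[0,1].
\]
The complex $K_t(g_u)$ is $K_t(g)$ for $t<u$ and $K_t(f_B)$ for $t\ge u$. So $g_u$ is a filter whose sublevel sets include into those of $f_B$ by equivalences, and it equals $h$ on $E$. Hence $g_u\in U$. As $g_1=g$ and $g_0=f_B$, this contracts $U$.
\end{proof}

The model is compatible with passing from one barcode stratum to another.

\begin{proposition}\label{prop:monodromy}
Let $D'=\phi.D$, with distinct finite endpoints $t'_1<\dots<t'_{n'}$. Define $\phi_*:\Pos(D)\to\Pos(D')$ by $(\phi_*A)_j:=A_{i(j)}$, where $i(j):=\max\{i\mid\phi(t_i)\le t'_j\}$ for $j<n'$. Then the monodromy $\mathcal L_\phi:f\mapsto\phi\circ f$ satisfies $\mu\circ\mathcal L_\phi\simeq\phi_*\circ\mu$.
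\end{proposition}

\begin{proof}
For $j<n'$ let $s:=\max\phi^{-1}(t'_j)$. Since $\phi(t_1)\le t'_j<\phi(t_n)$, we have $i(j)<n$ and $t_{i(j)}\le s<t_{i(j)+1}$. Moreover $K_{t'_j}(\phi\circ f)=K_s(f)$. Taking $f=f_A$ shows that $\phi_*A=\mu(\phi\circ f_A)$ lies in $\Pos(D')$. For general $f$, \eqref{eq:levels} gives $\phi_*\mu(f)\le\mu(\phi\circ f)$.
\end{proof}

\subsection{Fibers with the homology of configuration spaces}\label{sec:conf}

Given $k_1,\dots,k_{n-1}\ge0$ with sum $k$, consider the union of the cells $\tau_1\times\dots\times\tau_k\subseteq|K|^k$ whose factors are pairwise disjoint closed simplices. Let $\Conf_{k_1,\dots,k_{n-1}}(K)$ be its quotient by $\Sigma_{k_1}\times\dots\times\Sigma_{k_{n-1}}$. This is a regular cell complex. Its cells are the families of $k$ disjoint simplices of which $k_i$ have colour $i$.

\begin{proposition}\label{prop:conf}
Let $K$ be connected, and let $T$ be a grid for $D\in\Barc_K$ with $n\ge2$. Suppose that before time $t_n$ no bar dies and no bar of positive degree is born. Let $k_i$ be the number of bars born at $t_i$. Then there is a map
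\[
\Conf_{k_1,\dots,k_{n-1}}(K)\longrightarrow\PH^{-1}(D)
\]
inducing an isomorphism in homology over $\field$. It is a homotopy equivalence if all acyclic subcomplexes of $K$ are contractible.
\end{proposition}

\begin{proof}
A flag lies in $\Pos$ exactly when, for each $i<n$, the components of $A_i$ are acyclic, $k_i$ of them are new, and each of the others contains a single component of $A_{i-1}$. Send a coloured family to the flag whose $i$-th level, for $i<n$, is the union of its closed simplices of colour at most $i$. This map preserves the order. A family maps into $\Pos_{\le B}$ if and only if, for each $i<n$, its simplices of colour $i$ lie one in each new component of $B_i$. Simplices chosen in this way are automatically disjoint, as they lie in distinct components of $B_{n-1}$. So the preimage of $\Pos_{\le B}$ is a product of acyclic subcomplexes of $K$. Apply the fiber lemma and Theorem~\ref{thm:model}.
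\end{proof}

For $n=2$ and $k_1=1$, the barcode is $D_K$ and the configuration space is $K$. This is Conjecture~1 of~\cite{LHP}.

\section{The homotopy dimension of the fiber}

We cut the fiber into slices along which only the values on vertices and edges vary. In section~\ref{sec:slices} we bound the homotopy dimension of a slice, and in section~\ref{sec:bound} we put the slices back together. Section~\ref{sec:sharp} shows that the outcome is optimal.

Recall that $b(D)$ is the number of bars of degree $0$ and that
\[
\delta_p:=\rk\partial_{p+1}-\sharp\{\text{bounded bars of degree }p\}.
\]
Thus $\delta_0+b(D)$ is the number of vertices of $K$. The infinite bars count the Betti numbers $\beta_p$ of $K$, and $\sharp K=\sum_p\beta_p+2\sum_p\rk\partial_{p+1}$. Hence $\sum_p\delta_p=(\sharp K-\sharp D)/2$.

\begin{theorem}\label{thm:bound}
For every finite simplicial complex $K$ and every $D\in\Barc_K$,
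\[
\hdim\PH^{-1}(D)\le\min\{\delta_0,\,b(D)\}+\delta_1+\dots+\delta_{d-1}.
\]
In particular the homology of the fiber, with any coefficients, vanishes above this degree.
\end{theorem}

\subsection{Slices of the fiber}\label{sec:slices}

Let $E$ be the set of simplices of dimension at least $2$, and let $\res:\PH^{-1}(D)\to\R^E$ be the restriction. A \emph{slice} is a non-empty preimage $F=\res^{-1}(h)$. We choose a grid containing the values of $h$ and let $\Pos$ be the poset of flags of $F$.

All flags in $\Pos$ have the same simplices of dimension at least $2$ at each level. So an inclusion $A_i\subseteq B_i$ between their levels is an equivalence if and only if it is one on $1$-skeleta. This means that it is a bijection on components and that $A_i$ contains all the cycles of the $1$-skeleton of $B_i$.

A \emph{new tree} of $A$ is a new component of some $A_i$, $i<n$, that is a tree. There are at most $b(D)$ of them. A relation $A\le B$ matches the new trees of $A$ bijectively with those of $B$.

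\begin{lemma}\label{lem:meet}
Let $A',A''\le A$ in $\Pos$, and suppose that the levelwise intersection $A'\cap A''$ meets every new tree of $A$ at the level of that tree. Then $A'\cap A''\in\Pos$ and $A'\cap A''\le A$.
\end{lemma}

\begin{proof}
The intersection has the prescribed simplices of dimension at least $2$. Let $c$ be a component of $A_i$, with $i<n$. The complex $A'_i\cap A''_i$ contains all the cycles in the $1$-skeleton of $c$. It meets $c$: this is clear if $c$ is not a tree, it is assumed if $c$ is a new tree, and it follows by induction on $i$ if $c$ is not new.

Two vertices of $c\cap A'_i\cap A''_i$ are joined by simple paths $\gamma'$ in $A'_i$ and $\gamma''$ in $A''_i$. The chain $\gamma'-\gamma''$ is a cycle, so it is supported in $A''_i$. Hence $\gamma'$ lies in $A''_i$ too, and $c\cap A'_i\cap A''_i$ is connected.
\end{proof}

\begin{proposition}\label{prop:slice}
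Every slice $F$ satisfies $\hdim F\le b(D)$.
\end{proposition}

\begin{proof}
A \emph{marking} $M$ of $A\in\Pos$ is a choice of one simplex in each new tree of $A$. Let $\widetilde\Pos$ be the set of marked flags. We order it by $(A,M)\le(B,M')$ if $A\le B$ and each mark of $M$ is a face of the corresponding mark of $M'$.

Consider the forgetful map $\widetilde\Pos\to\Pos$. The preimage of $\Pos_{\le B}$ deforms, by $(A,M)\le(B,M)$, onto the poset of markings of $B$. This is a product of trees. Hence $\widetilde\Pos\simeq\Pos$.

Given $(A,M)$, the flags $A'\le A$ that contain each mark at its level are closed under intersection, by Lemma~\ref{lem:meet}. Let $A^M$ be the smallest one. It is again marked by $M$. If $(A,M)\le(B,M')$, then Lemma~\ref{lem:meet}, applied below $B$, shows that $A\cap B^{M'}$ is a flag in $\Pos$ below both $A$ and $B^{M'}$. It contains $M$, so $A^M\le B^{M'}$. Therefore $(A,M)\mapsto(A^M,M)$ is an order-preserving retraction below the identity, and $\widetilde\Pos$ is homotopy equivalent to its image.

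Two comparable elements $(A,M)\le(B,M)$ of the image with the same marking are equal, since $B=B^M\le A$. So along a chain in the image, the number of marks that are edges increases strictly. There are at most $b(D)$ marks, so the image has dimension at most $b(D)$. Theorem~\ref{thm:model} concludes the proof.
\end{proof}

\subsection{Assembling the slices}\label{sec:bound}

\begin{lemma}\label{lem:base}
The image of $\res$ has dimension at most $\delta_1+\dots+\delta_{d-1}$.
\end{lemma}

\begin{proof}
The image of the open polyhedron containing $f$ has dimension equal to the number of free values that $f$ takes on $E$. For a value $t$ of $f$, let $\rho_p(t)$ be the increase of $\rk\partial_{p+1}$ from $K_{<t}:=\{f<t\}$ to $K_t(f)$. The kernel of $H_p(K_{<t})\to H_p(K_t(f))$ embeds in the quotient of the two spaces of $p$-boundaries. So at most $\rho_p(t)$ bars of degree $p$ die at $t$, and none does if $t$ is free. As $\sum_t\rho_p(t)=\rk\partial_{p+1}$, we get
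\[
\sum_{t\text{ free}}\rho_p(t)\le\delta_p.
\]
At a free value $t$ the Betti numbers do not change, so exactly $\rho_{q-1}(t)+\rho_q(t)$ simplices of dimension $q$ enter. If $t$ is taken on $E$, then $\rho_p(t)\ge1$ for some $p\ge1$. Summing over $p\ge1$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
With $\delta_0$ in place of the minimum, the bound is that of~\cite{LT}. It remains to prove it with $b(D)$.

Triangulate the fiber and its image $Q$ so that $\res$ is simplicial. Let $\alpha$ be a $k$-simplex of $Q$, and let $F_\alpha$ be the slice over its barycenter. A simplex mapping onto $\alpha$ is the join of its faces $\sigma_0,\dots,\sigma_k$ over the vertices of $\alpha$, and it meets $F_\alpha$ in a copy of $\sigma_0\times\dots\times\sigma_k$. The maps $(\lambda;y_0,\dots,y_k)\mapsto\sum_j\lambda_jy_j$ glue to a map $\alpha\times F_\alpha\to\res^{-1}(\alpha)$, which is a homeomorphism over the interior of $\alpha$.

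Thus the fiber is built by attaching the spaces $\alpha\times F_\alpha$ along $\partial\alpha\times F_\alpha$, in order of increasing $\dim\alpha$. By Proposition~\ref{prop:slice} we may replace each $F_\alpha$ by a finite complex of dimension at most $b(D)$, and we may make the attaching maps cellular. This does not change the homotopy type, and it produces a complex of dimension at most $b(D)+\dim Q$. Now use Lemma~\ref{lem:base}.
\end{proof}

\subsection{The bound is attained}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
Let $b,d\ge1$ and $e_1,\dots,e_{d-1}\ge0$. There are connected complexes $K$ of dimension at most $d$ and barcodes $D\in\Barc_K$ with $b(D)=b$, with $\delta_p=e_p$ for $1\le p<d$, and with $\delta_0$ arbitrarily large, such that
\[
H_{b+e_1+\dots+e_{d-1}}\big(\PH^{-1}(D)\big)\ne0.
\]
\end{proposition}

\begin{proof}
For $p\ge1$ let $L=\partial\Delta^{p+2}$, with skeleta $L^{(j)}$. Let $\mathcal U_L$ be the poset, under equivalences, of the subcomplexes whose reduced homology is $\field^{p+1}$, concentrated in degree $p$. By Alexander duality~\cite{BT}, the dual complex of such a subcomplex has $p+2$ components on at most $p+3$ vertices. So it consists of $p+2$ points, or of $p+1$ points and an edge. Hence $\mathcal U_L$ consists of the complexes $L^{(p)}\cup\{\sigma\}$ and $L^{(p)}\setminus\{\tau\}$, for $\sigma$ a $(p+1)$-simplex and $\tau$ a $p$-simplex. Two of these are comparable exactly when $\tau\subset\sigma$. So $|\mathcal U_L|$ is a subdivision of the complete graph on $p+3$ vertices. It is connected and has $H_1\ne0$.

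Take disjoint cycles $Z_1,\dots,Z_b$, as long as we like, and a vertex $o\in Z_1$. Join $o$ by an edge to each of the other cycles to get a graph $\Gamma$. Form $K$ by wedging $e_p$ copies $L$ of $\partial\Delta^{p+2}$ onto $\Gamma$ at $o$, for each $p$. Fix a grid with $n=d+1$ points. Given simplices $\tau_j\in Z_j$ and elements $U_L\in\mathcal U_L$, define a flag as follows. The level $A_1$ is the union of the closed simplices $\tau_j$. For $i\ge2$, the level $A_i$ contains $\Gamma$, and
\[
A_i\cap L=L^{(i-1)}\quad(i\le p),\qquad A_{p+1}\cap L=U_L,\qquad A_i\cap L=L\quad(i\ge p+2).
\]
All these flags have the same barcode $D$, and we obtain a map of posets
\[
\iota:\prod_jZ_j\times\prod_L\mathcal U_L\longrightarrow\Pos.
\]
Clearly $b(D)=b$, and $\delta_0$ grows with the length of the cycles. In each degree $1\le q<p$, the sphere $L$ contributes as many bounded bars as the rank of its boundary map $\partial_{q+1}$. In degree $p$ it contributes $p+1$ bars, while the rank is $p+2$. Hence $\delta_p=e_p$.

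Let $\mathcal C$ be the component of $\Pos$ that contains the image of $\iota$. For $A\in\mathcal C$ the map $H_1(A_2)\to H_1(K)$ is onto, so $A_2\supseteq Z_1\ni o$. Relative chain complexes at levels $i\ge2$ therefore split over the wedge summands. So $A\mapsto A_{p+1}\cap L$ takes relations to equivalences, and it defines a map $\mathcal C\to\mathcal U_L$. Also $A\mapsto A_1$ maps $\mathcal C$ to the poset $\Pos'$ of subcomplexes with $b$ components, all acyclic. The composite of $\iota$ with all these maps is the product of the identities of the $\mathcal U_L$ with
\[
Z_1\times\dots\times Z_b\longrightarrow\Conf_b(K)\longrightarrow\Pos'.
\]
The second arrow is a homology isomorphism, by the proof of Proposition~\ref{prop:conf}. For the first, let $a:K\to(\R/\mathbb Z)^b$ map $Z_j$ homeomorphically onto the $j$-th coordinate circle and the rest of $K$ to $0$. The map $\{y_1,\dots,y_b\}\mapsto\sum_ja(y_j)$ on $\Conf_b(K)$ restricts to a homeomorphism on $Z_1\times\dots\times Z_b$, so the first arrow is injective in homology. By the K\"unneth formula $\iota$ is injective in homology, and its domain has a non-zero class of degree $b+\sum_pe_p$.
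\end{proof}

\section{Fibers on graphs are aspherical}

In this section $K$ is a graph. The whole fiber is then a single slice, and we show that its poset of flags has the homotopy type of a cube complex.

\begin{theorem}\label{thm:graph}
Let $K$ be a graph and $D\in\Barc_K$. Then $\PH^{-1}(D)$ is homotopy equivalent to a finite non-positively curved cube complex. Each of its components is aspherical, has homotopy dimension at most $b(D)$, and has a fundamental group that embeds in a right-angled Artin group.
\end{theorem}

Order $\Pi:=K\times\{1,\dots,n-1\}$ by $(\sigma,i)\le(\sigma',i')$ if $\sigma\subseteq\sigma'$ and $i\ge i'$. A flag $A$ is the same thing as a down-set $\{(\sigma,i)\mid\sigma\in A_i\}$ of $\Pi$. A \emph{move} is a subset $\{(v,i),(e,i)\}$, where $v$ is a vertex of the edge $e$. Two moves \emph{commute} if no element of one is equal or comparable to an element of the other. If two flags differ by adding a move, their levels are related by equivalences.

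\begin{lemma}\label{lem:lattice}
Each interval $[A,B]$ of $\Pos(D)$ is a distributive lattice under union and intersection. Each covering relation of $\Pos(D)$ is the addition of a move.
\end{lemma}

\begin{proof}
Let $C,C'\in[A,B]$. Since $C\cap C'\supseteq A$, Lemma~\ref{lem:meet} gives $C\cap C'\in[A,B]$. By excision $H_*(C_i\cup C'_i,C_i)\cong H_*(C'_i,C_i\cap C'_i)=0$, so $C\cup C'\in[A,B]$ as well.

If $A<B$, let $i$ be the largest index with $A_i\ne B_i$. These two graphs have the same Euler characteristic, so $B_i$ has a vertex outside $A_i$. Every component of $B_i$ meets $A_i$, so some edge $e\in B_i$ has exactly one vertex $v$ outside $A_i$. As $B_i\subseteq A_{i+1}$, adding $v$ and $e$ to $A_i$ gives a flag $A'$ with $A<A'\le B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The order complex of a Boolean interval is a triangulated cube, whose faces correspond to its subintervals. The intersection of two Boolean intervals is convex and closed under $\cup$ and $\cap$. So it is empty or a common subinterval. The Boolean intervals therefore form a cube complex $C(D)\subseteq|\Pos(D)|$.

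We recover $|\Pos(D)|$ from $C(D)$ by running through the other intervals $[A,B]$, in order of increasing size, and adding the chains with least element $A$ and greatest element $B$. Each step attaches the join of an edge with the open interval $|(A,B)|$, along the suspension of $|(A,B)|$. A finite distributive lattice that is not Boolean has the join $a$ of its atoms different from its top. So $x\ge x\cap a\le a$ contracts $(A,B)$. Each step thus attaches a contractible complex along a contractible subcomplex, and
\[
C(D)\simeq|\Pos(D)|\simeq\PH^{-1}(D).
\]

By Lemma~\ref{lem:lattice}, the edges of $C(D)$ at $A$ correspond to the moves that can be added to $A$ or removed from $A$ so as to leave a down-set. We claim that a set of such moves spans a cube at $A$ if and only if they commute pairwise.

In a cube, the moves are disjoint and each can be switched on or off regardless of the others. This excludes comparable elements in different moves. Conversely, suppose that the moves commute. A comparable pair of elements of $\Pi$ meets at most one of them, so switching any subset of the moves leaves a down-set. Let $A^-$ and $A^+$ be the flags with all of them off and all of them on. In the distributive lattice $[A^-,A^+]$ the top is the join of the atoms given by our moves. So this interval is Boolean, and the claim follows.

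Thus the vertex links of $C(D)$ are flag complexes. By Gromov's criterion and the Cartan--Hadamard theorem~\cite[II.5.20 and II.4.1]{BH}, $C(D)$ is non-positively curved and its components are aspherical.

Finally, consider the Salvetti complex with one loop for each move and one $k$-torus for each set of $k$ pairwise commuting moves. Its fundamental group is a right-angled Artin group. Sending each edge of $C(D)$, oriented upwards, to the loop of its move defines a cubical map. By the claim it embeds each vertex link as a full subcomplex. Such a map is a local isometry, and hence is injective on fundamental groups~\cite[Theorem~1]{CW}. The bound on the homotopy dimension is Proposition~\ref{prop:slice}.
\end{proof}

\section{Every homotopy type occurs as a fiber}\label{sec:universal}

We now turn to complexes of higher dimension. In section~\ref{sec:gadget} we build complexes on which a barcode enforces any given list of constraints. In section~\ref{sec:realise} we choose the constraints and prove the following result. Throughout, $t_1<t_2$ are fixed in $I$, and no construction depends on $\field$.

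\begin{theorem}\label{thm:universal}
Let $X$ be a non-empty finite simplicial complex.
\begin{itemize}
\item[\bf(a)] Let $D$ be the barcode with the bars $(t_1,\infty)$ and $(t_1,t_2)$ in degree $0$ and the bar $(t_1,\infty)$ in degree $2$. There is a complex $K$, homotopy equivalent to $S^2$, for which $\PH^{-1}(D)\simeq X$.
\item[\bf(b)] If $X$ is connected, there are a $2$-dimensional complex $K$ and a barcode $D$ such that $X$ is homotopy equivalent to a component of $\PH^{-1}(D)$.
\end{itemize}
\end{theorem}

\subsection{Complexes that enforce constraints}\label{sec:gadget}

Let $Y$ be a complex with vertex set $V$, and let $G$ be a set of simplices of $Y$. A subset $R\subseteq V$ is \emph{admissible} if it contains no member of $G$. For $q\in\{1,2\}$ we choose a connected $q$-dimensional complex $W$, disjoint from $Y$, with a base vertex $o$. It comes with $(q-1)$-spheres $S_N\subseteq W$, for $N\in G$, that pairwise meet exactly in $o$.
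\begin{itemize}
\item For $q=1$ we assume $G\neq\emptyset$. The complex $W$ is the star with edges $\{o,w_N\}$, and $S_N$ consists of the two vertices $o$ and $w_N$.
\item For $q=2$ we take a triangulated $2$-sphere with triangles $\theta_N\ni o$ that pairwise meet only in $o$, for instance the suspension of a large polygon. The complex $W$ is obtained by deleting the open triangles $\theta_N$, and $S_N:=\partial\theta_N$.
\end{itemize}
Writing $*$ for the join, and regarding $N$ as a closed simplex, we set
\[
K=K^q(Y,G):=(o*Y)\ \cup\ W\ \cup\ \bigcup_{N\in G}N*S_N.
\]
For $R\subseteq V$, let $K-R$ be the subcomplex of simplices with no vertex in $R$.

\begin{lemma}\label{lem:gadget}
\begin{itemize}
\item[\bf(i)] $K$ is homotopy equivalent to a wedge of circles if $q=1$, and to $S^2$ if $q=2$. If $R$ is admissible, then $K-R\subseteq K$ is a homotopy equivalence.
\item[\bf(ii)] Let $A\subseteq K$ be a subcomplex such that $H_q(A)\to H_q(K)$ is onto. Then $W\subseteq A$, and the component of $A$ containing $W$ has a vertex in every $N\in G$.
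\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be admissible, possibly empty. The complex $(o*(Y-R))\vee W$ deforms onto $W$. We obtain $K-R$ from it by attaching, for each $N$, the contractible complex $(N\setminus R)*S_N$. It is attached along $((N\setminus R)*o)\vee S_N$, which deforms onto $S_N$. The inclusion $K-R\subseteq K$ is a homotopy equivalence on each of these pieces, so it is one by the gluing lemma. The same description shows that $K$ is homotopy equivalent to $W$ with a cone attached on each $S_N$. This proves (i).

Each $q$-simplex $\omega$ of $W$ is maximal in $K$, so its coefficient defines a linear form on $H_q(K)$. The form is non-zero, because $\omega$ occurs in a cycle made of simplices of $W$ and cones $u*S_N$ with $u\in N$. Hence some $q$-cycle of $A$ involves $\omega$. As $W$ is the union of its closed $q$-simplices, $W\subseteq A$.

Let $\epsilon$ be the $(q-1)$-simplex of $S_N$ that does not contain $o$. It lies in exactly one $q$-simplex $\omega$ of $W$. Its other cofaces of dimension $q$ in $K$ are the $\epsilon\cup\{u\}$ with $u\in N$. A cycle of $A$ that involves $\omega$ must involve one of these, which proves (ii).
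\end{proof}

For $k\ge1$ let $D^k$ be the barcode with $k$ bars $(t_1,t_2)$ of degree $0$, together with $\beta_p(K)$ bars $(t_1,\infty)$ in each degree $p$. Let $\mathcal T_k$ be the poset, under equivalences, of the subcomplexes $B\subseteq Y$ that have exactly $k$ components, all acyclic, and an admissible vertex set $V(B)$. We identify a flag $(A_1,K)$ with its first level.

\begin{proposition}\label{prop:tokens}
Deleting the component of $o$ defines a homotopy equivalence $\pi:\Pos(D^k)\to\mathcal T_k$.
\end{proposition}

\begin{proof}
The poset $\Pos(D^k)$ consists of the subcomplexes $A$ with $k+1$ components such that $H_p(A)\to H_p(K)$ is an isomorphism for all $p>0$. By Lemma~\ref{lem:gadget}(ii) we can write $A=A^o\sqcup B$, where $A^o\supseteq W$ is connected, $B\subseteq Y$, and $V(B)$ is admissible. Since $Y$ lies in the cone $o*Y$, the homology of $B$ in positive degrees maps to zero in $K$. It therefore vanishes. So $B\in\mathcal T_k$, and $A^o\subseteq K$ is an equivalence.

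The map $\pi:A\mapsto B$ preserves the order. For $B_0\in\mathcal T_k$, Lemma~\ref{lem:gadget}(i) shows that $(K-V(B_0))\sqcup B_0$ belongs to $\Pos(D^k)$. The relations
\[
A^o\sqcup B\ \ge\ A^o\sqcup B_0\ \le\ (K-V(B_0))\sqcup B_0
\]
contract the preimage of $(\mathcal T_k)_{\ge B_0}$ to this element. The fiber lemma applies.
\end{proof}

\subsection{Realising a given complex}\label{sec:realise}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(a)]
Let $Y$ be the full simplex on the vertex set $V$ of $X$, and let $G$ be the set of minimal non-faces of $X$. The non-empty admissible sets are exactly the simplices of $X$. Take $K=K^2(Y,G)$, so that $D=D^1$. Replacing $B\in\mathcal T_1$ by the full simplex on $V(B)$ is an order-preserving retraction, above the identity, onto the poset of simplices of $X$. Hence $\PH^{-1}(D)\simeq\mathcal T_1\simeq X$, by Theorem~\ref{thm:model} and Proposition~\ref{prop:tokens}.
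\end{proof}

To stay in dimension $2$ we replace the large simplex by a chain of triangles.

\begin{proof}[Proof of Theorem~\ref{thm:universal}(b)]
Up to homotopy, we may assume that $X$ is a flag complex with vertices $1,\dots,k$, where $k\ge2$. Let $V$ be the disjoint union of the sets $V_j=\{\ell_j,c_j,r_j\}$, $1\le j\le k$, with $\ell_1$ and $r_k$ omitted. Let $G$ consist of the edges
\[
\{r_j,\ell_{j+1}\}\quad(j<k)\qquad\text{and}\qquad\{c_i,c_j\}\quad(i\ne j\text{ not adjacent in }X).
\]
Let $Y$ be the union of these edges and of the full simplices on the $V_j$, and put $\widehat K:=K^1(Y,G)$.

An element of $\mathcal T_k$ contains no edge of $G$, so each of its components has all its vertices in a single $V_j$. The elements with exactly one component in each $V_j$ form a union $\mathcal T'$ of components of $\mathcal T_k$. Replacing each component by the full simplex on its vertices deforms $\mathcal T'$ onto the poset $\mathcal R$ of admissible sets that meet every $V_j$.

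We show that $\mathcal R\simeq X$. For $R\in\mathcal R$ let $\gamma(R):=\{j\mid c_j\in R\}$. This set is not empty: otherwise $r_1\in R$, hence $\ell_2\notin R$, hence $r_2\in R$, and so on, until $R$ misses $V_k$. As $X$ is flag, $\gamma(R)$ is a simplex of $X$.

Fix a simplex $\tau$ of $X$ and a vertex $i\in\tau$, and consider the subposet $\{R\mid\gamma(R)\subseteq\tau\}$. It contains $\{r_1,\dots,r_{i-1},c_i,\ell_{i+1},\dots,\ell_k\}$. To \emph{reset $V_j$ to $u$} is to apply the deformation
\[
R\ \subseteq\ R\cup\{u\}\ \supseteq\ (R\setminus V_j)\cup\{u\}.
\]
First reset $V_i$ to $c_i$. This stays in the subposet because $\gamma(R)\cup\{i\}\subseteq\tau$. Then reset $V_j$ to $\ell_j$ for $j=i+1,\dots,k$ in turn. This is allowed because the only neighbour of $\ell_j$ in $G$ is $r_{j-1}$, which has just been removed. In the same way reset $V_j$ to $r_j$ for $j=i-1,\dots,1$. We have contracted the subposet, so $\gamma$ is a homotopy equivalence by the fiber lemma.

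By Proposition~\ref{prop:tokens}, $\mathcal C:=\pi^{-1}(\mathcal T')$ is a component of $\Pos(D^k)$, and $\mathcal C\simeq X$. The only simplices of $\widehat K$ of dimension above $2$ are the tetrahedra $\{o\}\cup V_j$. No $A\in\mathcal C$ contains one of them, since some vertex of $V_j$ lies in a component of $A$ other than that of $o$.

Let $K$ be the $2$-skeleton of $\widehat K$, and let $D$ be $D^k$ together with $\beta_2(K)$ bars $(t_2,\infty)$ of degree $2$. As $H_1(K)=H_1(\widehat K)$, the poset $\Pos(D)$ for $K$ consists of the elements of $\Pos(D^k)$ that lie in $K$. So $\mathcal C$ is one of its components, and Theorem~\ref{thm:model} finishes the proof.
\end{proof}

\begin{remark}
The construction in (a) is effective. Since triviality of finitely presented groups is undecidable, no algorithm decides whether a fiber of $\PH$ is simply connected, even for this one barcode.
\end{remark}

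\section{A variation: lower star filters}

A \emph{lower star filter} gives each simplex the largest value of its vertices. Such filters form a cube, with one coordinate for each vertex, and their sublevel sets are induced subcomplexes. The fibers of $\PH$ on this cube are again polyhedral complexes~\cite[\S5.2]{LT}. Here nothing more can be said, even up to homeomorphism.

\begin{theorem}\label{thm:lower}
For every non-empty finite simplicial complex $X$, there are a complex $K$ and a barcode $D$ with three bars such that the space of lower star filters on $K$ with barcode $D$ is PL homeomorphic to $X$.
\end{theorem}

\begin{proof}
Choose a set $V$ with $\sharp V\ge4$ that strictly contains the vertex set of $X$. Let $Y$ be the full simplex on $V$, and let $G$ be the set of minimal non-empty subsets of $V$ that are not simplices of $X$. Then $V\notin G$, so the simplex $\{o\}\cup V$ is maximal in $\widehat K:=K^2(Y,G)$. Let $K$ be obtained by deleting it. The homology of $K$ is $\field$ in degrees $0$, $2$ and $\sharp V-1$, and zero otherwise. Let $D$ have the bar $(0,\infty)$ in degrees $0$ and $2$, and the bar $(1,\infty)$ in degree $\sharp V-1$.

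A filter $f$ on $K$ has barcode $D$ exactly when $K_t(f)\subseteq\widehat K$ is an equivalence for all $t\in[0,1)$. Suppose that an induced subcomplex of $K$ includes into $\widehat K$ by an equivalence. By Lemma~\ref{lem:gadget}(ii) it is $K-R$ for an admissible $R\subseteq V$, and $R\ne\emptyset$ since $K\subseteq\widehat K$ is not an equivalence. So $R$ is a simplex of $X$. Conversely, for such $R$ we have $K-R=\widehat K-R$, and Lemma~\ref{lem:gadget}(i) applies.

Therefore a lower star filter $f$ has barcode $D$ if and only if it vanishes on $W$ and $\{v\in V\mid f(v)>t\}$ is a simplex of $X$ for all $t\in[0,1)$. Restriction to $V$ identifies the fiber with
\[
\big\{y\in[0,1]^V\ \big|\ \max\nolimits_v y_v=1\text{ and the support of }y\text{ is a simplex of }X\big\}.
\]
This is the barycentric subdivision of $X$, with the barycenter of each simplex placed at its indicator vector.
\end{proof}

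\appendix
\section{An example: the boundary of the tetrahedron}\label{app}

Let $K=\partial\Delta^3$, with vertices $a,b,c,d$, and fix $0<t_1<t_2<t_3<1$. A proper subcomplex of $K$ collapses to a graph, so the acyclic subcomplexes are contractible. Proposition~\ref{prop:conf} therefore gives homotopy equivalences.

\paragraph{Spheres and a projective plane.}
For the barcode with $(t_1,\infty)$ in degree $0$ and $(t_3,\infty)$ in degree $2$, the fiber is homotopy equivalent to $K\cong S^2$. Here $\delta_0=\delta_1=3$, so the bound of~\cite{LT} is $6$ and that of Theorem~\ref{thm:bound} is $4$. The pairs of disjoint faces of $\Delta^3$ form the boundary of a cuboctahedron, on which exchanging the factors is the antipodal map. So adding the bar $(t_2,t_3)$ in degree $0$ gives a fiber homotopy equivalent to $S^2$, while adding $(t_1,t_3)$ instead gives $\R P^2$. By Theorem~\ref{thm:graph}, neither occurs on a graph.

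\paragraph{A fiber that is not pure.}
Let $D$ have the bars $(t_1,\infty)$, $(t_1,t_2)$ and $(t_3,\infty)$ in degrees $0$, $1$ and $2$ respectively. Let the cycle through $a,b,c$ enter at $t_1$. Add the pairs $(d,ad)$, $(bd,abd)$ and $(cd,acd)$ at three increasing values in $(t_1,t_2)$, then $bcd$ at $t_2$ and $abc$ at $t_3$. These filters form a $3$-dimensional polyhedron of the fiber.

Now let $f$ have the $4$-cycle through $a,b,c,d$ enter at $t_1$, the simplices $ac$, $abc$ and $acd$ at $t_2$, and the rest at $t_3$. Then $\PH(f)=D$. For $g$ in the fiber near $f$, the complex $K_{t_1}(g)$ lies in the $4$-cycle and has $H_1\ne0$, so it is the whole cycle. At least $8+1+1$ of the $14$ simplices thus enter at endpoints of $D$. Each free value is taken by at least two simplices, so $g$ has at most two free values. The fiber has dimension at most $2$ near $f$ and dimension at least $3$ elsewhere, although $K$ is a manifold.

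\end{document}
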